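\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\I}{\mathrm I}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\MW}{\operatorname{MW}}
\newcommand{\Dih}{\operatorname{Dih}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Coble surfaces and orthogonal roots]{Coble surfaces with finite automorphism group via pairs of orthogonal roots}
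\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kond\=o's classification of the nine Coble surfaces with finite automorphism group in characteristic $p\ne2$. We also correct one entry of his table: the surface of type I with two boundary components has 16 automorphisms, not 8.
\end{abstract}
\maketitle

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed, of characteristic $p\ge0$, $p\neq2$. A \emph{Coble surface} is a smooth projective rational surface $S$ such that $|-K_S|$ is empty and $|-2K_S|$ consists of one divisor $B=B_1+\dots+B_n$, a sum of disjoint smooth rational curves. The $B_i$ are the \emph{boundary components}. The double cover of $S$ branched along $B$ is a $K3$ surface, and $S$ behaves much like an Enriques surface. The role of $(-2)$-curves is taken by the \emph{effective irreducible roots}. These are the $(-2)$-curves and the classes $2E+\frac12(B_i+B_j)$, where $E$ is a $(-1)$-curve meeting $B_i$ and $B_j$, $i\ne j$ (cf.\ \cite[Lemma 9.2.1]{DK}).

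Complex Enriques surfaces with finite automorphism group were classified by Nikulin \cite{Ni}, in terms of a root system called the $R$-invariant, and by Kond\=o \cite{K1}, in terms of dual graphs. Martin \cite{Ma} extended the result to odd characteristic. For Coble surfaces the classification is due to Kond\=o \cite{K2}, with examples from Dolgachev and Kond\=o \cite{DK}. In the statement, $k$ is the number of effective irreducible roots and $\Dih_8$ is the dihedral group of order 8. The $R$-invariant is recalled in Section \ref{s3}.

\begin{theorem}\label{main}
The Coble surfaces with finite automorphism group are those of Table \ref{t1}. In each of the indicated characteristics, each row is realized by exactly one surface up to isomorphism.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{llllll}
\hline
Type&$p$&$n$&$k$&$\Aut(S)$&$R$-invariant\\ \hline\hline
I&any&1&12&$\Dih_8$&$(E_8\oplus A_1,\ 0)$\\
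I&any&2&12&$\Dih_8\cdot\,\Z/2$&$(E_8\oplus A_1^{\oplus2},\ \Z/2)$\\
II&any&1&12&$S_4$&$(D_9,\ 0)$\\
V&3&2&20&$S_4\times\Z/2$&$(E_7\oplus A_2\oplus A_1^{\oplus2},\ (\Z/2)^2)$\\
VI&5&1&20&$S_5$&$(E_6\oplus A_4,\ 0)$\\
VI&3&5&20&$S_5$&$(E_6\oplus D_5,\ \Z/2)$\\
VII&5&1&20&$S_5$&$(A_9\oplus A_1,\ \Z/2)$\\
MI&3&2&40&$\Aut(S_6)$&$(A_5^{\oplus2}\oplus A_1^{\oplus2},\ (\Z/2)^3)$\\
MII&3&8&40&$(S_4\times S_4)\cdot\Z/2$&$(D_8\oplus A_2^{\oplus2},\ (\Z/2)^2)$\\ \hline
\end{tabular}
\medskip
\caption{The nine surfaces}\label{t1}
\end{table}

This is \cite[Theorem 1.1]{K2} except for the group in the second row, which is given there as $\Dih_8$. That is a subgroup of index 2. Remark \ref{correction} exhibits an additional automorphism on the model used in \cite{K2}.

The proof in \cite{K2} starts from an arbitrary genus one fibration having a root as a bisection. It runs through twenty-five cases, most of them treated in \cite[\S4]{K1}. In each case the dual graph is enlarged, one fibration after another, until it closes up or gives a contradiction. The characteristic, the number $n$ and uniqueness are then settled graph by graph.

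We instead \emph{choose} the fibration. The sum of two orthogonal roots $v,v'$ of the $R$-invariant is isotropic modulo 2, so it defines a genus one fibration. We show that $v$ and $v'$ force this fibration to have a reducible double fiber or a fiber of type $\III$, and that the other fibers can be read off from the root system (Proposition \ref{key}). Few extremal fibrations have this shape, and comparison with their list determines the root system at once. The same fibration determines the surface and bounds its automorphism group.

We keep from the earlier proofs Dolgachev's observation \cite{Do} that all fibrations must be extremal. Working with a root system modulo 2 is Nikulin's idea. Proposition \ref{chamber} and Lemma \ref{dictionary} are Coble analogues of descriptions of nef cones and reducible fibers of Enriques surfaces given by Brandhorst and Gonz\'alez-Alonso \cite{BG}. We do not use the classification of Enriques surfaces with finite automorphism group. From \cite{K1} we quote only five examples, which serve to prove existence and to compute invariants.

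Section \ref{s2} collects standard facts, and Section \ref{s3} relates the root system to the geometry of $S$. Section \ref{s4} constructs the nine surfaces. The classification, in Sections \ref{s5} and \ref{s6}, is independent of these constructions. Section \ref{s7} proves uniqueness and computes the groups.

\section{Preliminaries}\label{s2}

Root systems are simply laced and positive definite, with roots of norm 2. We put $D_2=A_1^{\oplus2}$ and $D_3=A_3$, and regard $A_{-1},A_0,D_0,D_1$ as empty. For a root $v$, let $v^\perp$ be the system of roots orthogonal to $v$. In an irreducible system $C$ it is as follows.
\begin{equation}\label{perp}
\begin{array}{c|ccccc}
C&A_l&D_l&E_6&E_7&E_8\\ \hline
v^\perp&A_{l-2}&A_1\oplus D_{l-2}&A_5&D_6&E_7
\end{array}
\end{equation}
For orthogonal roots $v,v'$, write the system of roots having even product with $v+v'$ as $\Sigma\oplus T$, where $\Sigma$ is the union of the components containing $v$ or $v'$. If $v,v'$ lie in different components of the ambient system, then $\Sigma=D_2$ and $T=v^\perp\cap v'^\perp$. In an irreducible system, in the usual coordinates, we have:
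\begin{equation}\label{pairs}
\begin{array}{c|cc|cccc}
v,v'&\multicolumn{2}{c|}{e_1-e_2,\ e_3-e_4}&\multicolumn{4}{c}{e_1+e_2,\ e_1-e_2}\\ \hline
C&A_l\ (l\ge3)&D_l\ (l\ge4)&D_l&E_6&E_7&E_8\\
\Sigma&D_3&D_4&D_l&D_5&D_6&D_8\\
T&A_{l-4}&D_{l-4}&\emptyset&\emptyset&A_1&\emptyset
\end{array}
\end{equation}
For the last three columns, note that the roots outside the standard subsystems $D_5$, $D_6\oplus A_1$, $D_8$ have first coordinate $\pm\frac12$.

Let $L=E_{10}$ be the even unimodular lattice of signature $(1,9)$. Put $V=L/2L$, with quadratic form $q(x)=x^2/2\bmod2$. The map ${\rm O}(L)\to{\rm O}(V)$ is surjective \cite[Chapter II]{CD}. So every class with $q=1$ lifts to a $(-2)$-vector, and every nonzero class with $q=0$ lifts to a primitive isotropic vector $f$. As $f^\perp\cong\Z f\oplus E_8(-1)$, a class with $q=1$ that is orthogonal to $f$ modulo 2 lifts to a $(-2)$-vector in $f^\perp$.

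We use the following facts on a $K3$ surface $X$ \cite{Hu}. The group $\Pic(X)$ is torsion free, and $h^1(\Omega^1_X)=20$. If $c^2=-2$, then $c$ or $-c$ is effective. A primitive nef isotropic class is the fiber class of a genus one fibration without multiple fibers. The stabilizer of an ample class in $\Aut(X)$ is finite.

\begin{proposition}[{\cite[Chapter V]{CD}}]\label{halphen}
Let $Y\to\PP^1$ be a relatively minimal genus one fibration on a rational surface, with Jacobian fibration $J$.
\begin{enumerate}
\item The fiber class is $-dK_Y$ for some $d\ge1$, the index. If $d=1$, then $Y\cong J$. Otherwise there is exactly one multiple fiber, of multiplicity $d$. For $d=2$ it has type $2\I_m$, $m\ge0$.
\item $J$ is rational and has the same fiber types as $Y$. The Mordell--Weil group $\MW(J)$ acts faithfully on $Y$ over $\PP^1$.
\item Given $J$ and a fiber of type $\I_m$, $m\geq1$, there is, up to isomorphism over $\PP^1$, exactly one $Y$ of index $2$ with its double fiber at that point.
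\end{enumerate}
\end{proposition}

The fibration is \emph{extremal} if $\MW(J)$ is finite. Its reducible fibers then have total rank 8.

\begin{proposition}[\cite{MP,La,It}; see {\cite[Table 3]{Ma}}]\label{extremal}
The extremal rational Jacobian genus one fibrations satisfy the following.
\begin{enumerate}
\item Those with a fiber $\III$ are $(\III^*,\III)$ and, for $p=3$ only, $(\I_6,\I_3,\III)$.
\item Those with both a fiber $\I_m$, $m\ge2$, and an irreducible singular fiber are
\begin{gather*}
(\III^*,\I_2,\I_1),\quad(\I_1^*,\I_4,\I_1),\quad(\I_8,\I_2,\I_1,\I_1),\\
(\IV^*,\I_3,\I_1)\ \text{and}\ (\I_6,\I_3,\I_2,\I_1),\ \text{for $p\ne3$ only},\\
(\I_9,\I_1,\I_1,\I_1),\ \text{replaced by $(\I_9,\II)$ if $p=3$},\\
(\I_5,\I_5,\I_1,\I_1),\ \text{replaced by $(\I_5,\I_5,\II)$ if $p=5$}.
\end{gather*}
\item All others have a non-reduced fiber or four reducible fibers.
\end{enumerate}
Each fibration in {\rm(1)} and {\rm(2)} is determined by its fiber types. The group $\MW$ is $\Z/6$ for those with a fiber $\I_6$, and $\Z/4$ for those with a fiber $\I_4$ or $\I_8$.
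\end{proposition}

The dual graph of a set of $(-2)$-vectors has $\alpha\cdot\beta$ edges between $\alpha$ and $\beta$. A \emph{parabolic} subdiagram is an induced subgraph whose components are extended Dynkin diagrams. Its rank is the number of vertices minus the number of components.

\begin{theorem}[Vinberg \cite{Vi}]\label{vinberg}
Let $\Gamma$ be a finite set of $(-2)$-vectors spanning $E_{10}\otimes\mathbf Q$, with connected dual graph and pairwise products in $\{0,1,2\}$, all positive on some vector of the positive cone. Suppose that each connected parabolic subdiagram is a component of a parabolic subdiagram of rank $8$. Then $\{x:x\cdot\alpha\ge0\text{ for }\alpha\in\Gamma\}$ lies in the closed positive cone, and the reflections in $\Gamma$ generate a subgroup of finite index in ${\rm O}(E_{10})$.
\end{theorem}

\section{Coble surfaces and their root systems}\label{s3}

Let $S$ be a Coble surface. By adjunction $B_i^2=-4$ and $K_S^2=-n$, and every other negative curve is a $(-1)$-curve or a $(-2)$-curve. The latter are disjoint from $B$. Let $\pi:X\to S$ be the $K3$ cover and $\sigma$ its involution, and write $\pi^*B_i=2b_i$. Put $P=\Pic(S)+\sum\Z\frac12B_i$. The \emph{Coble--Mukai lattice} $L$ is the orthogonal complement of $B_1,\dots,B_n$ in $P$. Part (2) of the next lemma is in \cite[\S9.2]{DK} for $n\le2$ or $\Bbbk=\mathbf C$; see also \cite{Ur}.

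\begin{lemma}\label{lattice}
\begin{enumerate}
\item The image of $P\to\Z^n$, $x\mapsto(x\cdot B_i)$, consists of the vectors with even sum.
\item $L\cong E_{10}$.
\item $\pi^*P=\Pic(X)^\sigma$. In particular $\pi^*L$ is primitive in $\Pic(X)$.
\item The only $(-2)$-classes on $X$ orthogonal to $\pi^*L$ are the $\pm b_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) No nonempty proper subsum of $B$ is divisible by 2 in $\Pic(S)$, since the associated double cover would induce a connected \'etale double cover of $X$. As $\Pic(S)$ is unimodular, the assertion holds modulo 2. The classes $\frac12B_i$ supply $2\Z^n$.

(2) Let $P_0\subset\Pic(S)$ consist of the classes meeting every $B_i$ evenly. It has index $2^{n-1}$ both in $\Pic(S)$ and in the integral lattice $P_0+\sum\Z\frac12B_i$, which is therefore unimodular. The latter is the orthogonal sum of $L$ and the $\Z\frac12B_i$. So $L$ is unimodular, of signature $(1,9)$. An element of $L$ has the form $x+\frac12\sum a_iB_i$ with $x\in\Pic(S)$ and $x\cdot B_i=2a_i$. Its square is $x^2+\sum a_i^2\equiv x^2-K_S\cdot x\equiv0\pmod 2$.

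(3) An invariant class is a difference of invariant very ample classes, and an invariant linear system has an invariant member. An invariant divisor is a pullback plus a combination of the $b_i$.

(4) For $A$ ample on $S$, the class $h=4A+\sum(A\cdot B_i)B_i\in L$ is positive on every curve except the $B_i$. So an effective divisor orthogonal to $\pi^*h$ is supported on the disjoint curves $b_i$.
\end{proof}

Write $\la v,w\ra=-\frac12v\cdot w$ on $\Pic(X)$, and put
\[
N=(\pi^*L)^\perp\cap(\pi^*L+2\Pic(X)).
\]
By Lemma \ref{lattice}(3) there is a homomorphism $\gamma:N\to V=L/2L$ defined by $\gamma(v)=x$ when $\pi^*x+v=2c$ with $c\in\Pic(X)$. Then $\la v,v\ra=x^2-2c^2\equiv x^2\pmod4$. Hence $N$ is an even positive definite lattice, and $\gamma$ preserves the quadratic and bilinear forms modulo 2. Let $\Phi$ be the set of roots of $N$. The \emph{$R$-invariant} of $S$ is $(K,H)$, where $K=\Z\Phi$ and $H=\ker(\gamma:K/2K\to V)$.

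Let $R\subset\Phi$ consist of the roots orthogonal to all $b_i$. By Lemma \ref{lattice}(3), $\sigma=-1$ on $R$. We claim that
\begin{equation}\label{split}
\Phi=R\oplus D_n,\qquad D_n=\{\pm b_i\pm b_j: i\ne j\}.
\end{equation}
Take $x\in P$ with $x\cdot B_i=x\cdot B_j=1$ and orthogonal to the other boundary components. Then $2x+\frac12(B_i+B_j)$ lies in $L$, and its pullback is congruent to $\pm b_i\pm b_j$ modulo 2. So $D_n\subset\Phi$. Conversely, for $v\in\Phi$ the numbers $a_i=\la v,b_i\ra$ are integers, and $v-\sum a_ib_i$ has norm $2-\sum a_i^2\geq0$. This norm is not 1, by Lemma \ref{lattice}(4). This proves \eqref{split}.

A $(-2)$-curve $C$ on $S$ splits into disjoint curves $C^\pm$ on $X$. Then $C^+-C^-\in R$ and $\gamma(C^+-C^-)=C$. Together with the case $x=E$ above, this shows that every effective irreducible root belongs to
\[
\Delta=\{r\in L: r^2=-2,\ r\bmod 2L\in\gamma(\Phi)\}.
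\]
Let $W$ be the group generated by the reflections $s_r$, $r\in\Delta$. If $r\equiv\gamma(v)$ with $v\in\Phi$, then
\begin{equation}\label{equiv}
s_r\circ\gamma=\gamma\circ s_v .
\end{equation}
In particular $W$ preserves $\Delta$.

\begin{proposition}[cf.\ {\cite[\S\S9.2, 9.8]{DK}}]\label{chamber}
The cone $\mathcal D$ of nef classes in $L\otimes\mathbf R$ is a chamber of $W$, and its simple roots are the effective irreducible roots. If $W$ has finite index in ${\rm O}(L)$, then $\Aut(S)$ is finite.
\end{proposition}
\begin{proof}
The classes $h$ above show that $\mathcal D$ has interior points. A class $x\in L\otimes\mathbf R$ in the closed positive cone can be negative only on negative curves. If $E$ is a $(-1)$-curve with $E\cdot B_i=2$, then $E+\frac12B_i$ is effective and isotropic, so $x\cdot E\ge0$. Thus the effective irreducible roots cut out $\mathcal D$ in the closed positive cone.

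For $r\in\Delta$ with $r\equiv\gamma(v)$, $v\in\Phi$, the class $\frac12(\pi^*r+v)$ has square $-2$ and is effective up to sign. Hence $r$ does not change sign on $\mathcal D$. So $\mathcal D$ is a chamber, and its simple roots are effective irreducible roots. Conversely, distinct effective irreducible roots have nonnegative product, whereas every positive root has negative product with some simple root. So they are all simple.

The group $\Aut(S)$ preserves $\mathcal D$, so its image in ${\rm O}(L)$ meets $W$ trivially. If $W$ has finite index, a subgroup of finite index in $\Aut(S)$ therefore acts trivially on $\Pic(S)$. Its lifts to $X$ fix an ample class, so it is finite.
\end{proof}

Up to sign, $W$ moves every primitive isotropic vector of $L$ into $\mathcal D$. Let $f\in\mathcal D$ be such a vector. The pencil $|\pi^*f|$ descends to a genus one fibration on $S$, with $B$ in its fibers. We recall its structure (cf.\ \cite{DZ}, \cite[Proposition 9.1.4]{DK}). Fiber types always refer to the relatively minimal model $Y$.

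The image of $B$ in $Y$ is a reduced member of $|-2K_Y|$ with rational components. By Proposition \ref{halphen}, either $Y$ has index 1 and this image is a sum of two fibers, or $Y$ has index 2 and it is one non-multiple fiber. We call these the \emph{boundary fibers}. In both cases there are two \emph{marked fibers}: the boundary fibers and the double fiber, if any.

At each step of $S\to Y$ the image of $B$ is a reduced anti-bicanonical curve. The center of the next blow-up must be a singular point of it, and at the end it is smooth. So $S$ is canonically determined by $Y$ and the boundary fibers. A boundary fiber has type $\I_m$, $\II$, $\III$ or $\IV$, and then contains $m$, $1$, $2$ or $4$ boundary components, respectively. Moreover $\MW(J)$ lifts to $S$. Hence \emph{if $\Aut(S)$ is finite, then every such fibration is extremal}.

Place the marked fibers at $t=0,\infty$. On $Y$ the divisor of $t$ is congruent modulo 2 to the image of $B$. As $\Pic(Y)$ is torsion free, $\Bbbk(X)=\Bbbk(S)(\sqrt t)$. Thus the $\sigma$-invariant fibers of $X$ are exactly those over the marked fibers.

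\begin{lemma}\label{dictionary}
The root system $R_f=\{v\in R:\gamma(v)\cdot f\equiv0\}$ is the orthogonal sum of the following contributions:
\begin{enumerate}
\item the finite root system of its type, for each unmarked reducible fiber;
\item $D_m$, for a double fiber $2\I_m$ with $m\ge2$;
\item $A_1$, for each boundary fiber of type $\III$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a fiber $F$ of $S$, let $\Lambda_F$ be spanned by the classes $\Theta-\sigma\Theta$, where $\Theta$ runs over the components of $\pi^{-1}(F)$. These lattices are mutually orthogonal.

If $F$ is unmarked, then $\pi^{-1}(F)$ consists of two copies of $F$, and $\Lambda_F$ is the root lattice of $F$. If $F$ has type $2\I_m$ with $m\geq 1$, then $\pi^{-1}(F)$ is a $2m$-gon on which $\sigma$ acts by a half turn. The $m$ classes $\Theta_i-\Theta_{i+m}$ have the Gram matrix of $e_1-e_2,\dots,e_{m-1}-e_m,e_m+e_1$. So $\Lambda_F$ is $D_m$ for $m\ge2$ and $\la4\ra$ for $m=1$. It is zero for $m=0$.

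Over a boundary fiber all components are $\sigma$-invariant, with two exceptions. For type $\II$ the exceptional curve is tangent to $B$ and splits, giving $\Lambda_F=\la3\ra$. For type $\III$ the first exceptional curve becomes a $(-2)$-curve, giving $\Lambda_F=A_1$.

The root lattices in this list are spanned by classes $C^+-C^-$ of vertical $(-2)$-curves, so their roots lie in $R_f$. Conversely, let $v\in R_f$, and lift $\gamma(v)$ to a $(-2)$-vector $r\in f^\perp$. Then $c=\frac12(\pi^*r+v)$ is a $(-2)$-class orthogonal to $\pi^*f$. Being effective up to sign, it is a combination of components of one fiber of $X$. So $v=c-\sigma c$ lies in some $\Lambda_F$.
\end{proof}

\begin{lemma}\label{sum}
Let $v,v'\in\Phi$ be orthogonal, with $v+v'\ne\pm2b_i$ for all $i$. Then $\gamma(v+v')\ne0$. After applying an element of the Weyl group of $\Phi$ to the pair, $\gamma(v+v')$ is the class of a primitive nef isotropic vector.
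\end{lemma}
\begin{proof}
If $\gamma(v+v')=0$, then $\frac12(v+v')$ is a $(-2)$-class contradicting Lemma \ref{lattice}(4). As $q(\gamma(v+v'))=0$, we may lift this class to a primitive isotropic vector. Move the lift into $\mathcal D$ and use \eqref{equiv}.
\end{proof}

\section{Examples}\label{s4}

Table \ref{t2} lists the pairs $(n,R)$ corresponding to Table \ref{t1} under \eqref{split}. Its last two columns are explained in Section \ref{s5}.

\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\hline
Type&$n$&$R$&Jacobian&marked fibers\\ \hline\hline
I&1&$E_8\oplus A_1$&$(\I_8,\I_2,\I_1,\I_1)$&$\I_1,\ 2\I_8$\\
I&2&$E_8$&$(\I_8,\I_2,\I_1,\I_1)$&$\I_2,\ 2\I_8$\\
II&1&$D_9$&$(\I_1^*,\I_4,\I_1)$&$\I_1,\ 2\I_4$\\
V&2&$E_7\oplus A_2$&$(\I_6,\I_3,\III)$&$\III,\ 2\I_6$\\
VI&1&$E_6\oplus A_4$&$(\I_6,\I_3,\I_2,\I_1)$&$\I_1,\ 2\I_2$\\
VI&5&$E_6$&$(\I_6,\I_3,\III)$&$\III,\ \I_3$\\
VII&1&$A_9\oplus A_1$&$(\I_6,\I_3,\I_2,\I_1)$&$\I_1,\ 2\I_3$\\
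MI&2&$A_5^{\oplus2}$&$(\I_6,\I_3,\III)$&$\III,\ 2\I_3$\\
MII&8&$A_2^{\oplus2}$&$(\I_6,\I_3,\III)$&$\III,\ \I_6$\\ \hline
\end{tabular}
\medskip
\caption{Root systems and distinguished fibrations}\label{t2}
\end{table}

For an Enriques surface one defines $\Phi,\gamma,W$ and $(K,H)$ in the same way, with $n=0$ and $L$ the numerical lattice. The nef cone is again a chamber of $W$ \cite[\S3]{BG}.

\begin{proposition}[Kond\=o {\cite[\S3]{K1}}]\label{enriques}
There are complex Enriques surfaces for which $W$ has finite index in ${\rm O}(L)$, with the following $R$-invariants and numbers $k$ of $(-2)$-curves. The last column describes the graph formed by the simple edges of the dual graph.
\begin{center}\rm
\begin{tabular}{llll}
&$(K,H)$&$k$&simple edges\\ \hline
I&$(E_8\oplus A_1,0)$&12&an octagon with two pendant vertices\\
II&$(D_9,0)$&12&three squares joined in a ring\\
V&$(E_7\oplus A_2\oplus A_1,\Z/2)$&20&a subdivided tetrahedron and an octahedron\\
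VI&$(E_6\oplus A_4,0)$&20&the Petersen graph and the line graph of $K_5$\\
VII&$(A_9\oplus A_1,\Z/2)$&20&the line graph of the Petersen graph
\end{tabular}
\end{center}
\end{proposition}

\begin{lemma}\label{recognize}
Let $S$ be a Coble surface with $R\supset R_0$, where $(n,R_0)$ is a row of Table \ref{t2}.
\begin{enumerate}
\item If $R=R_0$, the $R$-invariant is as in Table \ref{t1}.
\item For the first seven rows, $\Aut(S)$ is finite. If moreover $R=R_0$, the effective irreducible roots have the dual graph of the same type in Proposition \ref{enriques}.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Psi=R_0\oplus A_{n-1}$, where $A_{n-1}=\{b_i-b_j\}$, and let $M=\Z\Psi/2\Z\Psi$. Let $r$ and $d$ be the dimensions of $M$ and of its bilinear radical. The kernel of $\gamma:M\to V$, of dimension $e$ say, lies in the subspace $M_0$ of the radical on which the quadratic form vanishes. We have:
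\[
\begin{array}{c|ccccccc}
\Psi&E_8A_1&E_6A_4&D_9&E_7A_2A_1&A_9A_1&A_5A_5A_1&A_2A_2A_7\\ \hline
r,\,d&9,1&10,0&9,1&10,2&10,2&11,3&11,1\\
\dim M_0&0&0&1&1&1&2&1
\end{array}
\]
Since $V$ is nondegenerate, $(r-e)+(d-e)\le10$. So in the last four columns the kernel is $M_0$. For $D_9$ the space $M_0$ is spanned by $(e_1+e_2)+(e_1-e_2)$, and the kernel is zero by Lemma \ref{sum}. If $R=R_0$ and $n\ge2$, then $K=\Z\Psi\oplus\Z\,2b_1$ as a group and $\gamma(2b_1)=0$, so $\dim H=e+1$. If $n=1$, then $\dim H=e$. This proves (1).

In the first seven rows, $\Psi$ and the kernel agree with those of the Enriques surface of the same type. By Witt's theorem and the surjectivity of ${\rm O}(L)\to{\rm O}(V)$, an isometry of the two lattices $E_{10}$ matches the two sets $\gamma(\Psi)$. So $W$ contains the reflection group of the Enriques surface, and equals it if $R=R_0$. Apply Proposition \ref{chamber}.
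\end{proof}

To find roots in $R$ we use $(-2)$-curves. A configuration forming a connected Dynkin diagram lifts to two disjoint copies on $X$, so it gives a subsystem of $R$ of the same type. Suppose that two such configurations, the first of rank at least 2, have only even mutual intersection numbers. Then the two subsystems are orthogonal. Otherwise they would share a root, and this root would have odd product with some root of the first.

Each example below starts from a smooth rational surface and a reduced anti-bicanonical curve $\bar B$ with rational components and only double points. We blow up singular points until $\bar B$ is smooth. Its strict transform is anti-bicanonical and consists of disjoint $(-4)$-curves, so the result is a Coble surface. The surfaces are those of \cite{DK,K2}, and we claim no novelty for the models.

\begin{example}[Type I, $n=1$]\label{first}
The sextic $y^2=2x^3-s^2x^2+s^4x-s^5t$ in $\PP(1,1,2,3)$ has one singular point, of type $E_8$. Take its minimal resolution. The curve $\bar B:x=t^2+st$ misses the singular point and has equation $y^2=t^4(2t^2+6st+5s^2)$. The quadratic factor has discriminant $-4$. So $\bar B$ is irreducible and rational, with one singularity, of type $A_3$ (or $A_4$ if $p=5$). Two blow-ups resolve it and create one more $(-2)$-curve. Thus $R\supset E_8\oplus A_1$.
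\end{example}

\begin{example}[Type I, $n=2$]
The rational genus one fibration $y^2=x^3-3x+t$ has a fiber $\II^*$ at infinity. Let $\bar B$ be the sum of the irreducible singular fibers $t=\pm2$. Then $R\supset E_8$.
\end{example}

\begin{example}[Type II]
Resolve the three $A_2$-points of the cubic surface $xyz=w^3$, and let $\bar B$ be cut out by $x^2+y^2+z^2=3w^2$. It contains the image of the conic $a^2+b^2+c^2=0$ under $(a^3:b^3:c^3:abc)$. This image meets $w=0$ in six points, so it is all of $\bar B$. The curve $\bar B$ has arithmetic genus 4 and is singular at the four points $(\pm1:\pm1:\pm1:1)$ of the cubic. So these are nodes or ordinary cusps, and there are no other singularities.

The six conics residual to lines in the planes $x=\pm w$, $y=\pm w$, $z=\pm w$ become disjoint $(-2)$-curves. The two conics with $x=\pm w$ form a square with the two exceptional $(-2)$-curves on which $x/w$ is nonconstant, and likewise for $y$ and $z$. The three $A_2$'s join these squares in a ring at opposite vertices. This graph contains $D_9$, so $R\supset D_9$. Permutations and even sign changes of $x,y,z$ give $S_4\subset\Aut(S)$.
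\end{example}

\begin{example}[Type V, $p=3$]
The four lines $\ell_i:x\pm y\pm z=0$ are tangent to the conic $x^2+y^2+z^2=0$, at points $p_i$. Resolve the six nodes of the double plane $w^2=\prod(x\pm y\pm z)$. Let $\bar B$ be the preimage of the conic. It consists of two smooth rational curves crossing over the $p_i$.

On $S$, the curves $L_i$ over the $\ell_i$ and $N_{ij}$ over $\ell_i\cap\ell_j$ are $(-2)$-curves, and $L_1,L_2,L_3,N_{12},N_{13},N_{14},N_{34}$ form $E_7$. The line $p_ip_j$ passes through $\ell_k\cap\ell_l$, where $\{i,j,k,l\}=\{1,2,3,4\}$. Its strict preimage is a $(-2)$-curve $M_{ij}$ of class $h-N_{kl}-E_i-E_j$, where $h$ is the pullback of a line and $E_i$ lies over $p_i$. The curves $M_{13},M_{14}$ form an $A_2$ disjoint from the $E_7$. So $R\supset E_7\oplus A_2$. Permutations and even sign changes of $x,y,z$, together with $w\mapsto-w$, give $S_4\times\Z/2\subset\Aut(S)$.
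\end{example}

\begin{example}[Type VI, $p=3$]
The quintic del Pezzo surface $\overline M_{0,5}$ has five conic fibrations $\overline M_{0,5}\to\overline M_{0,4}$. Let $\bar B$ be the sum of their fibers over the configuration $\PP^1(\F_3)$, which is invariant under all relabelings. The $i$-th and $j$-th conics cross at one point. It lies on the line where the marked points $i,j$ collide, and on no other line. So the ten lines become $(-2)$-curves. They form the Petersen graph, which contains $E_6$. Thus $n=5$, $R\supset E_6$ and $S_5\subset\Aut(S)$.
\end{example}

\begin{example}[Type VI, $p=5$]
Let $\PP^2$ be the projectivization of $\{x\in\Bbbk^5:\sum x_i=0\}/\Bbbk(1,1,1,1,1)$, with the smooth conic $Q=\sum x_i^2=0$. Taking polar lines identifies $\PP^2$ with ${\rm Sym}^2\PP^1$ over $\F_5$. Let $\bar B$ be the image of $t\mapsto\{t,t^5\}$, that is, of $(1:t+t^5:t^6)$. This is the Ballico--Hefez sextic \cite{HS}. It has ten nodes, at the pairs of conjugate points over $\F_{25}$. These are the points $p_{ij}=e_i-e_j$, because on the polar line $\ell_{ij}:x_i=x_j$ the form $Q$ is $2(a^2-ab+b^2)$, which is anisotropic over $\F_5$.

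The line $\ell_{ij}$ contains the three nodes sharing no index with $ij$. The smooth conic $c_{ij}:Q=2(x_i-x_j)^2$ contains the six sharing one index. So all these curves become $(-2)$-curves, and lines meet conics evenly. The lines form the Petersen graph, and $c_{12},c_{23},c_{34},c_{45}$ form $A_4$. Thus $R\supset E_6\oplus A_4$ and $S_5\subset\Aut(S)$.
\end{example}

\begin{example}[Type VII, $p=5$]\label{seventh}
Let $\bar B$ be the astroid $(x^2+y^2+z^2)^3=27x^2y^2z^2$, the birational image of the conic $Q:x^2+y^2+z^2=0$ under $(x^3:y^3:z^3)$. It has six cusps and four nodes:
\begin{gather*}
X^\pm=(0:1:\pm2),\quad Y^\pm=(\pm2:0:1),\quad Z^\pm=(1:\pm2:0),\\
P_0=(1:1:1),\quad P_1=(-1:1:1),\quad P_2=(1:-1:1),\quad P_3=(1:1:-1).
\end{gather*}
The conic $Q$ contains the cusps, and $C:x^2+y^2=2z^2$ contains $Z^\pm$ and the nodes. Each triple in the following sequence is collinear:
\begin{gather*}
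Z^-X^+P_0,\quad Y^+Z^+P_3,\quad Y^-Z^-P_2,\quad Z^+X^+P_1,\quad Z^-X^-P_3,\\
X^+Y^+P_2,\quad C,\quad X^+Y^-P_3,\quad Y^+Z^-P_1 .
\end{gather*}
Two of these lines meet on $S$ exactly when their triples are disjoint, and a line meets $C$ exactly when it avoids $Z^\pm$. So the sequence is a chain $A_9$ of $(-2)$-curves. The $(-2)$-curve $Q$ meets each member evenly, so $R\supset A_9\oplus A_1$. Permutations and sign changes give $S_4\subset\Aut(S)$.
\end{example}

By Lemma \ref{recognize}, Examples \ref{first}--\ref{seventh} have finite automorphism group. The last two surfaces were suggested by Mukai and Ohashi. We use the models and the forty roots of \cite[\S4]{K2} (for MI see also \cite{KK}), and verify Vinberg's condition. A line graph has no induced $D_4$. So its connected parabolic subdiagrams come from cycles or from three-edge stars of the underlying graph.

\begin{example}[Type MI, $p=3$]\label{MI}
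Let $\bar B\subset\PP^1\times\PP^1$ be the union of $y=x^3$ and $x=y^3$. Its nodes are the ten points $(t,t^3)$, $t\in\PP^1(\F_9)$. The maps $(g,g^{(3)})$ with $g\in{\rm PGL}_2(\F_9)$, and the exchange of factors, generate ${\rm P\Gamma L}_2(\F_9)\cong\Aut(S_6)$ in $\Aut(S)$. The ten exceptional curves give ten roots, with pairwise product 2. The thirty translates of the diagonal contain four nodes each and become $(-2)$-curves.

These quadruples form the Steiner system $S(3,4,10)$, which has the following classical description. Its points are the ten partitions $abc|def$ of $\{1,\dots,6\}$. A duad $ab$ is the block of partitions not separating $a,b$. A syntheme $(ab,cd,ef)$ is the block of partitions separating all three pairs. Outer automorphisms of $S_6$ exchange duads and synthemes. Two duads have product 1 if they share a letter, and two synthemes have product 1 if they share no duad. A duad and a syntheme containing it have product 2, as do a block and a point on it. The remaining products of distinct roots vanish.

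The duads form the line graph of $K_6$. So, up to symmetry, the connected parabolic subdiagrams are three kinds of double edge, the cycles of lengths $3,4,5,6$ in $K_6$, and the star. The cycles extend to rank 8 as follows.
\begin{itemize}
\item The hexagon $123456$, the pair $\{135|246,\ (14,25,36)\}$, and the three other synthemes avoiding the edges of the hexagon give $\tilde A_5+\tilde A_1+\tilde A_2$.
\item The pentagon $12345$ and the five synthemes avoiding its edges give $\tilde A_4+\tilde A_4$.
\item The square $1234$, the pairs $\{56,\ (13,24,56)\}$ and $\{135|246,\ 136|245\}$, and the four other synthemes avoiding its edges give $\tilde A_3+\tilde A_1+\tilde A_1+\tilde A_3$.
\item The triangles $123$, $456$ and the six synthemes avoiding their edges give four copies of $\tilde A_2$.
\end{itemize}
All three kinds of double edge appear. So does the star: the $\tilde A_2$ in the first diagram is not equivalent to a triangle, because its completion has a different type.
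\end{example}

\begin{example}[Type MII, $p=3$]\label{MII}
Let $\bar B$ be the union of the eight $\F_3$-rational rulings of $\PP^1\times\PP^1$. As ${\rm PGL}_2(\F_3)=S_4$, we have $(S_4\times S_4)\cdot\Z/2\subset\Aut(S)$. The sixteen nodes give roots $e_{ij}$, forming the line graph of $K_{4,4}$. The graphs of the elements $\tau\in S_4$ give twenty-four $(-2)$-curves $c_\tau$, which we view as perfect matchings of $K_{4,4}$. We have $e_{ij}\cdot c_\tau=2$ if $\tau(i)=j$, and 0 otherwise. Also $c_\tau\cdot c_{\tau'}=2-\#\{i:\tau(i)=\tau'(i)\}$.

Up to symmetry there are three kinds of double edge: an edge in a matching, and two matchings differing by a 4-cycle or by a double transposition. Simple edges between matchings preserve parity, and any two matchings of equal parity are joined. So the other connected parabolic subdiagrams among the $c_\tau$ are triangles, equivalent to $\{1,(123),(132)\}$ or $\{1,(123),(124)\}$. Among the $e_{ij}$ there are the cycles of lengths $4,6,8$ and the star. All nine kinds occur in the following diagrams of rank 8.
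\begin{itemize}
\item An 8-cycle and the two matchings avoiding it give $\tilde A_7+\tilde A_1$.
\item The sets $\{e_{ij}:i\ne j,\ i,j\le3\}$, $\{c_{(14)},c_{(24)},c_{(34)}\}$ and $\{e_{44},c_1\}$ give $\tilde A_5+\tilde A_2+\tilde A_1$.
\item Two disjoint 4-cycles and the four matchings avoiding them give $\tilde A_3+\tilde A_3+\tilde A_1+\tilde A_1$.
\item The stars $\{e_{i4}\}_{i\le3}$, $\{e_{4j}\}_{j\le3}$ and the six $c_\tau$ with $\tau(4)=4$ give four copies of $\tilde A_2$.
\end{itemize}
\end{example}

In Examples \ref{MI} and \ref{MII} the dual graph is connected and properly contains a parabolic subdiagram of rank 8, so the roots span $L\otimes\mathbf Q$. By Theorem \ref{vinberg} and Proposition \ref{chamber}, $\Aut(S)$ is finite. A further effective irreducible root would lie in the cone of Theorem \ref{vinberg} and have negative square, which is impossible. Hence $k=40$.

\section{Possible root systems}\label{s5}

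The following proposition is the main point of the proof.

\begin{proposition}\label{key}
Let $S$ be any Coble surface, and let $v\in R$.
\begin{enumerate}
\item Let $v'\in R$ be orthogonal to $v$, and let $\Sigma\oplus T\subset R$ be the system attached to $v,v'$ in Section \ref{s2}. Then $S$ has a fibration with a double fiber $2\I_m$, where $\Sigma\cong D_m$. The other fibers contribute a system isomorphic to $T$ in Lemma \ref{dictionary}.
\item If $n\ge2$, then $S$ has a fibration with a boundary fiber of type $\III$. The other fibers contribute a system isomorphic to $v^\perp\subset R$.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (2) put $v'=b_1+b_2$. By Lemma \ref{sum} we may assume that $\gamma(v+v')\equiv f$, with $f$ primitive, nef and isotropic. (The Weyl group may renumber the $b_i$ and change their signs, but signs do not affect $\gamma$.) Then $R_f$ consists of the roots having even product with $v+v'$. It is $\Sigma\oplus T$ in case (1) and $\{\pm v\}\oplus v^\perp$ in case (2).

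Lift $\gamma(v)$ to a $(-2)$-vector $r\in f^\perp$. Then $f-r$ lifts $\gamma(v')$, and
\[
c=\tfrac12(\pi^*r+v),\qquad c'=\tfrac12(\pi^*(f-r)+v')
\]
are $(-2)$-classes orthogonal to $\pi^*f$. They satisfy
\[
c\cdot c'=\sigma c\cdot c'=1 .
\]
So $c$, $c'$ and $\sigma c$ belong to the same fiber of $X$. This fiber is $\sigma$-invariant, hence lies over a marked fiber $F$, and $F$ contributes the root $v=c-\sigma c$.

In case (1), $F$ also contributes $v'=c'-\sigma c'$. By Lemma \ref{dictionary} it is a double fiber, and its contribution $D_m$ is $\Sigma$. In case (2) we have $c'\cdot b_1=-1$, so $F$ contains $B_1$. A boundary fiber contributing a root has type $\III$.
\end{proof}

For use here and in Section \ref{s6}, we note that
\begin{equation}\label{det}
n+\operatorname{rank}R\ge11\quad\Longrightarrow\quad\det\Z R=0\ \text{ in }\Bbbk.
\end{equation}
Indeed, the first Chern class $\Pic(X)\to H^1(X,\Omega^1_X)\cong\Bbbk^{20}$ is compatible with intersection numbers \cite[Exercise V.1.8]{Ha}. So the Gram determinant of more than twenty classes vanishes in $\Bbbk$. Apply this to a basis of $\pi^*L\oplus\bigoplus\Z b_i\oplus\Z R$, whose determinant is $\pm\det\Z R$ times a power of 2.

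\begin{theorem}\label{classification}
If $\Aut(S)$ is finite, then $(n,R)$ is a row of Table \ref{t2}, and $S$ has a fibration with the Jacobian and the marked fibers given in that row.
\end{theorem}
\begin{proof}
All fibrations on $S$ are extremal.

\smallskip\noindent\textbf{The case $n=1$.}
Every fibration has a single boundary fiber, which is irreducible. So $R$ has rank at least 8, by Lemma \ref{dictionary}. By Propositions \ref{key}(1) and \ref{extremal}(2), every orthogonal pair in $R$ has $\Sigma=D_m$ and $T$ as follows.
\begin{equation}\label{allowed}
\begin{array}{c|c|c|c|c|c|c|c}
m&2&3&4&5&6&8&9\\ \hline
T&E_7,\ A_7,\ A_5\oplus A_2&E_6,\ A_5\oplus A_1&D_5&A_4&A_2\oplus A_1&A_1&\emptyset
\end{array}
\end{equation}
Some component $C$ of $R$ has rank at least 3, since otherwise a pair in different components would violate the column $m=2$. Write $R=C\oplus C'$ and take the pair in $C$ given by \eqref{pairs}. The system $T$ is the sum of $C'$ and the entry of \eqref{pairs}.
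\begin{itemize}
\item If $C=E_8$, $E_7$ or $E_6$, then $R=E_8\oplus A_1$, $E_7\oplus A_2$ or $E_6\oplus A_4$, respectively.
\item If $C=D_l$, $l\ge4$, then $D_{l-4}\oplus C'=D_5$. So $R$ is $D_9$, $D_4\oplus D_5$ or $D_5\oplus D_5$. The last two fail for the pair $e_1\pm e_2$ in $D_5$.
\item If all components have type $A$, then $A_{l-4}\oplus C'=A_5\oplus A_1$ for $C=A_l$. So $R$ is $A_9\oplus A_1$, $A_5^{\oplus2}$, or $A_l\oplus A_5\oplus A_1$ with $l=3,4$. The last two fail on taking $C=A_5$.
\end{itemize}
A pair in different components excludes $E_7\oplus A_2$ and $A_5^{\oplus2}$, as it gives $m=2$ and $T=D_6$ or $A_3^{\oplus2}$. The four remaining systems are those of Table \ref{t2}. For $E_8\oplus A_1$, $D_9$ and $A_9\oplus A_1$, the pairs with $m=8$, $4$ and $3$ give the listed fibrations. For $E_6\oplus A_4$, take a pair in different components.

\smallskip\noindent\textbf{The case $n\ge2$.}
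Suppose first that $R=\emptyset$. By Lemma \ref{dictionary}, every reducible fiber of every fibration is a boundary fiber. By Proposition \ref{extremal}, the reducible fibers are then $(\I_9)$, $(\I_8,\I_2)$ or $(\I_5,\I_5)$. So $n\ge9$, and no fiber contains exactly four boundary components. After renumbering, Lemma \ref{sum} gives a fibration with $f\equiv\gamma(b_1+b_2+b_3+b_4)$. If $B_i$ and $B_j$ lie in the same fiber, then $\gamma(b_i+b_j)$ is a sum of vertical roots, so it is orthogonal to $f$. This fails for $i\le4<j$. As there are at most two boundary fibers, one of them contains exactly $B_1,\dots,B_4$, a contradiction.

So we may apply Proposition \ref{key}(2), and we do so for every $v\in R$. By Proposition \ref{extremal}(1) the possibilities are as follows.
\[
\begin{array}{c|c|ccccc}
\text{Jacobian}&(\III^*,\III)&\multicolumn{5}{c}{(\I_6,\I_3,\III),\quad p=3}\\ \hline
\text{other marked fiber}&2\I_0&2\I_0&2\I_3&2\I_6&\I_3&\I_6\\
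n&2&2&2&2&5&8\\
v^\perp&E_7&A_5\oplus A_2&A_5\oplus A_3&D_6\oplus A_2&A_5&A_2
\end{array}
\]
We compare with \eqref{perp}. No component of $R$ has type $D_l$, $l\ge4$, since no $v^\perp$ has a component $A_1$. If $R$ is irreducible, then $(n,R)$ is $(2,E_8)$, $(5,E_6)$, $(5,A_7)$ or $(8,A_4)$. The last two contradict \eqref{det}, because $p=3$.

If $R$ is reducible, each of its components is a component of some $v^\perp$. For $n=8$ this gives $R=A_2^{\oplus2}$. For $n=5$ all components would be $A_5$, and then $v^\perp$ would have a component $A_3$, which is not allowed. For $n=2$ the components are among $E_7,A_5,A_3,A_2$. One of the first two occurs, since every $v^\perp$ has a component of rank at least 5. Taking $v$ in that component of $R$ gives $R=E_7\oplus A_2$ or $A_5^{\oplus2}$, with other marked fiber $2\I_6$ or $2\I_3$, respectively.

We have found the listed fibration in all cases except $(n,R)=(2,E_8)$. There Proposition \ref{key}(1) gives a double fiber $2\I_8$. The Jacobian is then $(\I_8,\I_2,\I_1,\I_1)$, and the single boundary fiber is $\I_2$ because $n=2$.
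\end{proof}

\section{The possible characteristics}\label{s6}

Let $\Aut(S)$ be finite. In the four rows of Table \ref{t2} with Jacobian $(\I_6,\I_3,\III)$ we have $p=3$. In the two rows with Jacobian $(\I_6,\I_3,\I_2,\I_1)$ we have $p\ne3$. There $n+\operatorname{rank}R=11$, and $\det\Z R$ is 15 or 20. So $p=5$ by \eqref{det}. The examples of types I and II were constructed for every $p\neq2$.

\section{Uniqueness and automorphism groups}\label{s7}

We now complete the proof of Theorem \ref{main}.

\smallskip\noindent\textbf{Uniqueness.}
Consider the fibration of Theorem \ref{classification}. Its Jacobian $J$ is unique by Proposition \ref{extremal}. The marked fibers are determined by their types, except in the first row, where there are two fibers $\I_1$. For type I the Jacobian is
\begin{equation}\label{J}
y^2=x^3+(t^2+2)x^2+x,
\end{equation}
with discriminant $16t^2(t^2+4)$. The involution $t\mapsto-t$ exchanges the two fibers $\I_1$ and preserves $\I_2$ and $\I_8$, so the choice does not matter. By Proposition \ref{halphen}, $J$ and the marked fibers determine $Y$, and hence $S$. Different rows have different pairs $(n,R)$.

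\smallskip\noindent\textbf{Existence, $k$ and the $R$-invariant.}
Each example of Section \ref{s4} has finite automorphism group, so it belongs to some row. For fixed $n$, no root system in Table \ref{t2} contains another. Hence Examples \ref{first}--\ref{seventh} belong to the rows after which they are named, and Lemma \ref{recognize} gives their dual graphs and $k$. Examples \ref{MI} and \ref{MII} have $k=40$ and $n=2,8$, so they fill the last two rows. Lemma \ref{recognize}(1) gives all the $R$-invariants.

\smallskip\noindent\textbf{The groups.}
Let $G_0\subset\Aut(S)$ consist of the automorphisms preserving each fiber of the distinguished fibration. Automorphisms of the generic fiber extend to $Y$ and lift to $S$, so $G_0$ is the automorphism group of the generic fiber. This curve has nonconstant $j$-invariant and is a torsor of order at most 2. Hence $G_0$ is the dihedral extension of $\{\pm1\}$ by $\MW(J)$. It has order 8 for types I and II, and order 12 otherwise.

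Put $l=8$ for type I, $l=4$ for type II, and $l=6$ otherwise. The fiber $\I_l$ gives a subdiagram $\tilde A_{l-1}$ of the dual graph, and this subdiagram determines the fibration. (If it is a boundary fiber, use the roots attached to its $l$ exceptional curves.)

Outside type I there are at least three singular fibers, of pairwise different types. So the stabilizer of the fibration is $G_0$, and $|\Aut(S)|\le\nu|G_0|$, where $\nu$ is the number of subdiagrams $\tilde A_{l-1}$. The subdivided tetrahedron, the Petersen graph, $K_6$ and $K_{4,4}$ have $4$, $10$, $60$ and $96$ cycles of length six. The octahedron and the line graph of $K_5$ have no induced hexagon. This gives:
\[
\begin{array}{c|cccccc}
&\rm II&\rm V&\rm VI&\rm VII&\rm MI&\rm MII\\ \hline
\nu&3&4&10&10&120&96\\
\nu|G_0|&24&48&120&120&1440&1152
\end{array}
\]
Except for type VII, the subgroups found in Section \ref{s4} attain these bounds.

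For type VII, $\Aut(S)$ acts on the line graph of the Petersen graph, whose automorphism group is $S_5$. These fifteen curves span $L\otimes\mathbf Q$, since they include an $A_9$ and an $\tilde A_2$. So an element of the kernel acts trivially on $\Pic(S)$. It descends to the plane of Example \ref{seventh} and fixes $P_0,\dots,P_3$, so it is trivial. Thus $S_4\subset\Aut(S)\subset S_5$. As $G_0$ contains an element of order 6, we get $\Aut(S)=S_5$.

For type I there is only one $\tilde A_7$, so $\Aut(S)$ preserves the fibration. Its action on the base fixes the points under $\I_8$ and $\I_2$ and permutes the two under $\I_1$. If $n=1$, one fiber $\I_1$ is marked, so $\Aut(S)=G_0=\Dih_8$. If $n=2$, the involution $t\mapsto-t$ of \eqref{J} lifts to $Y$ by Proposition \ref{halphen}(3). It preserves the boundary fiber $\I_2$, so it lifts to $S$. Thus $G_0=\Dih_8$ has index 2 in $\Aut(S)$. This proves Theorem \ref{main}. \qed

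\begin{remark}\label{correction}
The correction can be seen directly. The surface of type I with $n=2$ in \cite[Example 4.1]{K2} is the quotient of the $K3$ surface
\[
w^2=(u^2-1)(v^2-1)(u^2-v^2)
\]
by $\sigma=(-u,-v,-w)$. Its boundary components lie over $(u,v)=(0,0)$ and $(\infty,\infty)$. The maps $(-u,v,w)$ and $(v,u,\sqrt{-1}\,w)$ induce a group $\Dih_8$ on $S$ that preserves each boundary component. The map
\[
(u,v,w)\longmapsto\Bigl(\frac1u,\ \frac1v,\ \frac{\sqrt{-1}\,w}{u^2v^2}\Bigr)
\]
also commutes with $\sigma$, and it exchanges the two components. It commutes with this $\Dih_8$, and its square is the central involution $(u,v,-w)$. So $\Aut(S)$ is the central product of $\Dih_8$ and $\Z/4$.
\end{remark}

\begin{thebibliography}{MP}
\bibitem[BG]{BG} S. Brandhorst, V. Gonz\'alez-Alonso, \emph{527 elliptic fibrations on Enriques surfaces}, arXiv:2408.00306.
\bibitem[CD]{CD} F. Cossec, I. Dolgachev, \emph{Enriques Surfaces I}, Progr. Math. 76, Birkh\"auser, 1989.
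\bibitem[Do]{Do} I. Dolgachev, \emph{On automorphisms of Enriques surfaces}, Invent. Math. 76 (1984), 163--177.
\bibitem[DK]{DK} I. Dolgachev, S. Kond\=o, \emph{Enriques Surfaces II}, Springer, 2025 (numbering as quoted in \cite{K2}).
\bibitem[DZ]{DZ} I. Dolgachev, D.-Q. Zhang, \emph{Coble rational surfaces}, Amer. J. Math. 123 (2001), 79--114.
\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.
\bibitem[HS]{HS} T. H. Hoang, I. Shimada, \emph{On Ballico--Hefez curves and associated supersingular surfaces}, arXiv:1402.3372.
\bibitem[Hu]{Hu} D. Huybrechts, \emph{Lectures on K3 Surfaces}, Cambridge Univ. Press, 2016.
\bibitem[It]{It} H. Ito, \emph{The Mordell--Weil groups of unirational quasi-elliptic surfaces in characteristic 3}, Math. Z. 211 (1992), 1--39.
\bibitem[KK]{KK} T. Katsura, S. Kond\=o, \emph{Rational curves on the supersingular K3 surface with Artin invariant 1 in characteristic 3}, J. Algebra 352 (2012), 299--321.
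\bibitem[K1]{K1} S. Kond\=o, \emph{Enriques surfaces with finite automorphism groups}, Japan. J. Math. 12 (1986), 191--282.
\bibitem[K2]{K2} S. Kond\=o, \emph{Coble surfaces with finite automorphism group}, arXiv:2102.00591.
\bibitem[La]{La} W. E. Lang, \emph{Extremal rational elliptic surfaces in characteristic $p$}, I, Math. Z. 207 (1991), 429--437; II, Ark. Mat. 32 (1994), 423--448.
\bibitem[Ma]{Ma} G. Martin, \emph{Enriques surfaces with finite automorphism group in positive characteristic}, Algebr. Geom. 6 (2019), 592--649.
\bibitem[MP]{MP} R. Miranda, U. Persson, \emph{On extremal rational elliptic surfaces}, Math. Z. 193 (1986), 537--558.
\bibitem[Ni]{Ni} V. V. Nikulin, \emph{On a description of the automorphism groups of Enriques surfaces}, Soviet Math. Dokl. 30 (1984), 282--285.
\bibitem[Ur]{Ur} G. Urz\'ua, \emph{The Coble--Mukai lattice from $\mathbf Q$-Gorenstein deformations}, arXiv:2308.05625.
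\bibitem[Vi]{Vi} E. B. Vinberg, \emph{Some arithmetical discrete groups in Loba\v cevski\u\i\ spaces}, in Discrete Subgroups of Lie Groups and Applications to Moduli, Oxford Univ. Press, 1975, 323--348.
\end{thebibliography}
\end{document}
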